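\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\LJ}{LJ}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
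\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}

\title[The Second Basic Identity over Function Fields]{The Second Basic Identity for Inner Forms of $\GL_n$ over Function Fields}
\author{Claude}
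\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamacher and Kim expressed the cohomology of function-field Igusa varieties in terms of automorphic representations, for a division algebra of index $n<p$ that splits at the legs. We remove the bound on $n$. We also prove the identity at every cuspidal automorphic representation of $\GL_n$ for all inner forms of $\GL_n$, including the split one, with arbitrary legs and in any characteristic. These Igusa varieties need not be quasi-compact, and the main step is a Lefschetz trace formula for Hecke correspondences that do not preserve the Harder--Narasimhan truncations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For certain unitary Shimura varieties, the cohomology of the associated Igusa varieties is obtained from automorphic representations by two local operations, a Jacquet functor and the Jacquet--Langlands transfer. This is the content of the \emph{second basic identity} of Harris and Taylor \cite[Thm.~V.5.4]{HT}, extended by Shin \cite{Shin}.

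Hamacher and Kim constructed Igusa varieties over moduli stacks of shtukas and proved a function-field analogue \cite[Thm.~1.6]{HK} under three hypotheses: the group is $D^\times$ for a central division algebra $D$, the algebra splits at the legs, and its index $n$ is less than the characteristic $p$. The first two make the Igusa variety quasi-compact, and the third is used in local harmonic analysis. Without quasi-compactness they conjecture a trace formula for test functions that are restricted at two places \cite[Conj.~10.8]{HK}. More recently Li-Huerta \cite{LH} has placed these Igusa varieties within a categorical form of the global Langlands conjecture, which he proves for tori.

In this paper we remove the third hypothesis (Thm.~\ref{th-div}). For the part of the cohomology belonging to a cuspidal representation of $\GL_n$ we remove all three, and we put no local condition on the representation (Thm.~\ref{th-main}).

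\subsection*{Results for inner forms of $\GL_n$}
Let $F$ be the function field of a smooth projective geometrically connected curve $C/\FF_q$, and let $\Xi\subset\Ab^\times$ be generated by an id\`ele of non-zero degree. Let $\Nbf=(N_v)$ be a family of isocrystals of rank $n$, indexed by the places of $F$ and trivial for almost all $v$. It defines an Igusa variety $\Ig_\Nbf$ with an action of $\JJ=\prod'_vJ_v$, where $J_v=\Aut(N_v)$. \emph{Every Igusa variety for every inner form of $\GL_n$ is of this form}; see \S\ref{ssect-inner}. We always assume $\sum_v\deg N_v=0$, since otherwise $\Ig_\Nbf$ is empty.

The group $J_v$ is an inner form of the Levi subgroup $M_v\subset\GL_n(F_v)$ given by the slope decomposition. Let $P_v\supset M_v$ be the parabolic subgroup on whose Lie algebra the Newton cocharacter has non-negative weights, and let $\delta_{P_v}=|\det\Ad|$ be its modulus character. We put
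\begin{equation}\label{eq-red}
 \Red_v(\pi_v)=e(J_v)\cdot\LJ\big(\Jac_{P_v}(\pi_v)\otimes\delta_{P_v}^{-1}\big).
\end{equation}
Here $\Jac$ is the unnormalised Jacquet functor, $e(J_v)$ is the Kottwitz sign, and $\LJ$ is Badulescu's map on Grothendieck groups \cite{Bad07}. Thus $e(J_v)\LJ$ preserves character values at matching regular semisimple elements.

Let $\pi$ be a cuspidal automorphic representation of $\GL_n(\Ab)/\Xi$. Choose a finite non-empty set of places $S$ outside which $\pi$ is unramified and $\Nbf$ is trivial. We write $H^i_\pi$ for the localisation of
$H^i_c(\Ig_\Nbf/\Xi,\Ql)^{\prod_{v\notin S}\GL_n(O_v)}$
at the maximal ideal of the spherical Hecke algebra defined by $\pi$.

\begin{thm}[\emph{cf.}~\S\ref{ssect-proof}]\label{th-main}
For all $n$, $p$, $\Nbf$ and $\pi$, the representations $H^i_\pi$ of $\prod_{v\in S}J_v$ are admissible, and
\[
 \sum_i(-1)^i[H^i_\pi]=\bigotimes_{v\in S}\Red_v(\pi_v).
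\]
That is, every irreducible representation has the same multiplicity on both sides.
\end{thm}

\subsection*{Results for division algebras}
In the setting of \cite{HK} we obtain the whole alternating sum.

\begin{thm}[\emph{cf.}~\S\ref{ssect-proof}]\label{th-div}
Let $D$ be a central division algebra over $F$ of any index $n$, split at a finite set of places $\xbf$, and let $\bbf=(b_x)_{x\in\xbf}$ have total degree zero. For every $\varphi\in C^\infty_c(\JJ/\Xi)$ we have
\[
 \sum_i(-1)^i\tr\big(\varphi\mid H^i_c(\Ig^\bbf_{D^\times,\xbf}/\Xi,\Ql)\big)
 =\sum_\pi\tr\Big(\varphi\Bigm|\pi^\xbf\otimes\bigotimes_{x\in\xbf}\Red_x(\pi_x)\Big),
\]
where $\pi$ runs through the irreducible summands of $C^\infty(D^\times\backslash D_\Ab^\times/\Xi)$. Only finitely many terms are non-zero.
\end{thm}

The sign, the choice of parabolic subgroup and the modulus character differ from those printed in \cite[\S9]{HK}. With \eqref{eq-red} the trivial representation contributes with positive sign, and with the Frobenius eigenvalue of the top-degree cohomology.

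\subsection*{Results on non-quasi-compact Igusa varieties}
The proofs have three parts. First we define an ideal $\bfr$ of Hecke operators that annihilate the cohomology at infinity in a quantitative sense, and prove a Lefschetz trace formula after inverting any element of $\bfr$ (Thm.~\ref{th-lefschetz}). Truncations and horocycles go back to Drinfeld and L.~Lafforgue \cite{LLaf}, and the latter observed that a Hecke correspondence preserves a truncation near its fixed points. Our treatment of horocycles follows Varshavsky \cite{Var04} and Xue \cite{XueC,XueF}, and $\bfr$ plays the role of the Eisenstein ideal of Yun and Zhang \cite{YZ}. The new step is to correct the Hecke correspondence by terms supported on products of \emph{disjoint} horocycles. The corrected correspondence acts on the cohomology of a truncation and has no additional fixed points.

Secondly, we show that $\bfr$ does not vanish at any cuspidal $\pi$. To this end we attach a Galois representation to every system of Hecke eigenvalues in the cohomology (Thm.~\ref{th-galois}), by the method of V.~Lafforgue \cite{VLaf} and Xue \cite{XueS}.

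Finally, we use regular Iwahori functions at an auxiliary place, a device due to Flicker \cite{Fli}. Then only separable elliptic regular elements contribute to the trace formulas, which is why the characteristic plays no role.

We do not separate the cohomological degrees, and outside Thm.~\ref{th-div} we do not compute the Eisenstein part. Nor do we treat other reductive groups, apart from showing in Rmk.~\ref{rmk-conj} that \cite[Conj.~10.8]{HK} needs a correction in small characteristic.

\section{Igusa varieties and their truncations}

\subsection{Setup}\label{ssect-setup}
Put $k=\overline\FF_q$. We fix $\ell\ne p$, identify $\Ql$ with $\mathbb{C}$, and omit coefficients and Tate twists. Moduli spaces over $k$ are replaced by their perfections, and $\sigma$ is the $q$-Frobenius of the test ring.

An \emph{isocrystal} at $v$ is a finite free $F_v\hat\otimes_{\FF_q}k$-module with a $\sigma$-linear bijection $\tau$. Its degree is the relative dimension $[\Lambda:\tau\Lambda]$ for any lattice $\Lambda$. By the Dieudonn\'e--Manin theorem isocrystals form a semisimple category, which does not change when $k$ is replaced by an algebraically closed extension.

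Fix $\Nbf$, a finite non-empty set $S$ outside which it is trivial, and lattices $\Lambda_v\subset N_v$, standard for $v\notin S$. An $R$-point of $\Ig=\Ig_\Nbf$ consists of a vector bundle $\Ecal$ on $C_R$, an isomorphism $\tau\colon\sigma^*\Ecal\to\Ecal$ away from $S$, and isomorphisms $\eta_v\colon\Lambda_v\hat\otimes_kR\to\hat\Ecal_v$ compatible with $\tau$ for all $v$. An element $g\in\JJ$ acts on the right, by replacing $\eta$ with $\eta g$ and regluing $\Ecal$. It acts on cohomology by pull-back.

Let $K=K_S\prod_{v\notin S}\GL_n(O_v)$ be a compact open subgroup preserving the lattices, and put $X=[\Ig/K]$. By \cite[Thm.~4.17]{HK}, $X$ is finite \'etale over a locally closed substack of a stack of bounded shtukas. Any given quasi-compact open part of it becomes a quasi-projective scheme at small enough level \cite[Prop.~2.16]{Var04}. We write $\TT$ for the spherical Hecke algebra away from $S$.

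For sufficiently divisible $r$, let $z_v\in J_v$ be multiplication by $\varpi_v^{r\mu/\deg v}$ on the part of slope $\mu$. Then $z_v^{-1}\tau^r$ is an $\FF_{q^r}$-structure on $N_v$, and we choose $r$ so that it preserves $\Lambda_v$. This gives a model of $\Ig$ over $\FF_{q^r}$. As $\tau^r$ identifies $\sigma^{r*}(\Ecal,\tau,\eta)$ with $(\Ecal,\tau,\eta)z$, the Frobenius $\Fr$ of this model is the central element $z=(z_v)\in\JJ$. We set $\varphi^{(s)}(g)=\varphi(gz^{-s})$, and we also regard $z_v$ as a central element of $M_v$.

\subsection{Inner forms}\label{ssect-inner}
Let $B$ be a central simple $F$-algebra of degree $n$. By Tsen's theorem $B\otimes_{\FF_q}k\cong M_n(F\otimes k)$, and $1\otimes\sigma$ becomes $\Ad(b_0)\circ\sigma$ for some $b_0\in\GL_n(F\otimes k)$. By the moduli description \cite[Thm.~4.17(3)]{HK} we have $\Ig^\bbf_{B^\times,\xbf}=\Ig_\Nbf$, where $N_v$ is given by $b_vb_0\sigma$ and $b_v=1$ for $v\notin\xbf$. The local degrees of $b_0$ add up to zero. For $v\notin\xbf$ the isocrystal $N_v$ is isoclinic and $J_v=B_v^\times$. If $B$ splits at $x\in\xbf$, then $N_x$ is the isocrystal of $b_x$ twisted by one of rank one, which does not affect $J_x$, $M_x$ or $P_x$.

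\subsection{Subobjects}
A \emph{subobject} of a point $(\Ecal,\tau,\eta)$ is a subbundle $A\subset\Ecal$ that is $\tau$-stable away from $S$. Put $d(A)=\deg A-\frac{\rk A}{n}\deg\Ecal$. For $\lambda\in\mathbb{R}^{n-1}$, extended by $\lambda_0=\lambda_n=0$, put
\[
 d_\lambda(A)=d(A)-\lambda_{\rk A},\qquad \gap(\lambda)=\min_{0<m<n}(2\lambda_m-\lambda_{m-1}-\lambda_{m+1}).
\]
If $\gap(\lambda)\geq t>0$, then $\lambda_m\geq t/2$ for $0<m<n$. If moreover neither of the subobjects $A,A'$ contains the other, and $A\vee A'$ is the saturation of their sum, then
\begin{equation}\label{eq-super}
 d_\lambda(A\cap A')+d_\lambda(A\vee A')\geq d_\lambda(A)+d_\lambda(A')+t.
\end{equation}

For $g\in\JJ$ let $c_v\geq0$ be minimal with $\varpi_v^{c_v}\Lambda_v\subset g_v\Lambda_v\subset\varpi_v^{-c_v}\Lambda_v$, and put $\|g\|=2n\sum_vc_v\deg v$. For $\varphi\in C^\infty_c(\JJ)$ let $\|\varphi\|$ be the maximum of $\|g\|$ on the support. This norm is subadditive under convolution. The subobjects of $y$ and of $yg$ correspond bijectively, and $d$ changes by at most $\|g\|$. The centre $\Ab^\times$ does not change $d$. Neither does $z$, because the local degrees of a subobject add up to zero.

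Let $\Hor_m$ be the stack of points of $X$ with a subobject $\Ecal'$ of rank $m$.

\begin{lem}\label{lem-proper}
The part of $\Hor_m$ where $\Ecal'$ has a given degree is proper over $X$.
\end{lem}
\begin{proof}
It is locally closed in a Quot scheme, so we check the valuative criterion. Let $R$ be a valuation ring over $k$ with algebraically closed fraction field $\kappa$. Take an $R$-point of $X$, lift it to $\Ig$, and let $\Ecal'_\kappa$ be a subobject. As the Jacobian is proper, $\det\Ecal'_\kappa$ extends to a line bundle $\Lcal$ on $C_R$. After scaling, the Pl\"ucker map extends to a map $\iota\colon\Lcal\to\bigwedge^m\Ecal$ which is non-zero on the closed fibre. It suffices to show that $\iota$ has no zero on that fibre.

Over $\kappa$, the map $\tau$ induces $\tau'\colon\sigma^*\Lcal\cong\Lcal(D_0)$ for a divisor $D_0$ on $C_k$ lying over $S$. Since the Jacobian is separated, $\tau'$ is a scalar multiple of an isomorphism over $R$. The scalar is a unit, because $\iota\tau'=\tau\sigma^*\iota$ and both $\iota$ and $\tau\sigma^*\iota$ are non-zero on the closed fibre. Hence the zeros of $\iota$ on the closed fibre away from $S$ form a finite $\sigma$-stable set. So all zeros lie over closed points $v$ of $C$.

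As $R$ is strictly henselian, the completion of $(\Lcal,\tau')$ at $v$ comes from $k$. The completion of $\iota$ is then a morphism of constant isocrystals, so it is defined over $k$. It has no zero over $\kappa$, and hence none on the closed fibre.
\end{proof}

\subsection{Truncations and boxes}\label{ssect-boxes}
For a geometric point $y$ let $h_m(y)\geq-\infty$ be the maximum of $d$ on the subobjects of rank $m$. By Lem.~\ref{lem-proper} it is upper semicontinuous, so
\[
 X^{\leq\lambda}=\{y: h_m(y)\leq\lambda_m\text{ for all }m\}
\]
is open. Suppose that the poles of $\tau$ are bounded by a divisor of degree $c_0$. Then a step of the Harder--Narasimhan filtration of $\Ecal$ at which the slope drops by more than $c_0$ is a subobject. Thus $\mu_{\max}(\Ecal)$ and $\mu_{\min}(\Ecal)$ can be computed from subobjects up to an error $nc_0$. In particular $X^{\leq\lambda}$ is quasi-compact in each degree, and $X^{\leq\lambda}/\Xi$ is quasi-compact.

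For $I\subset\{1,\dots,n-1\}$ and $\nu\leq\lambda$ consider the closed substack
\[
 Z_I(\nu,\lambda)=\{y\in X^{\leq\lambda}: h_m(y)>\nu_m\text{ for all }m\in I\}
\]
of $X^{\leq\lambda}$. Let $\varphi$ be bi-$K$-invariant with $\|\varphi\|\leq e$, and write $\lambda+e=(\lambda_m+e)_{0<m<n}$. The correspondence of $\varphi$ carries the open set $\{h_m\leq a\}$ into $\{h_m\leq a+e\}$, so it induces maps
\begin{equation}\label{eq-boxmap}
 \varphi\colon R\Gamma_c(Z_I(\nu,\lambda))\to R\Gamma_c(Z_I(\nu+e,\lambda+e)).
\end{equation}
They are compatible with convolution. They come from maps of sheaves which commute with restriction from $Z_I$ to $Z_{I'}$ for $I\subset I'$, so they form a map of diagrams.

We call $(\nu,\lambda)$ a \emph{$(t,c)$-box} if
\[
 \gap(\lambda)\geq t,\qquad \lambda_m\leq ct,\qquad 0\leq\lambda_m-\nu_m\leq t/8\quad\text{for all }m.
\]

\begin{lem}\label{lem-box}
Let $(\nu,\lambda)$ be a $(t,c)$-box and $m\in I$. Then $h_m$ is locally constant on $Z_I(\nu,\lambda)$. This stack is identified with the locus in $\Hor_m$ where its defining inequalities hold when only subobjects comparable with $\Ecal'$ are taken into account.
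\end{lem}
\begin{proof}
On this locus $d_\lambda(\Ecal')>-t/8$, so by \eqref{eq-super} every subobject $A$ not comparable with $\Ecal'$ has $d_\lambda(A)<-7t/8$. Such subobjects affect none of the inequalities, and $\Ecal'$ is the only subobject of rank $m$ with $d>\nu_m$. This gives a bijection on geometric points, and we conclude by Lem.~\ref{lem-proper}.
\end{proof}

\section{Hecke operators at infinity}

\subsection{Constant terms}
Let $\TT'$ and $\TT''$ be the spherical Hecke algebras of $\GL_m$ and $\GL_{n-m}$ away from $S$. Integration over the unipotent radical of the standard parabolic subgroup $P$ gives the constant term homomorphism $\ct\colon\TT\to\TT'\otimes\TT''$. It is integral. On Satake parameters it is the direct sum, after each summand has been twisted by a fixed power of $q^{\deg v}$.

\begin{prop}\label{prop-ct}
The stack $\Hor_m$ has a finite \'etale cover, compatible with the correspondences in $\TT$, by a finite disjoint union of stacks $Y$ with the following properties. There is a map $\gr\colon Y\to X'\times X''$, given by $\Ecal'$ and $\Ecal''=\Ecal/\Ecal'$, where $X'$ and $X''$ are as in \S\ref{ssect-setup}, of ranks $m$ and $n-m$ and with the same $S$. Where $\mu_{\min}(\Ecal')-\mu_{\max}(\Ecal'')$ is large, there is an isomorphism $R\gr_!\Ql\cong\Ql[-2d_Y]$ with $d_Y$ constant. Where this difference is large in terms of $T\in\TT$, the isomorphism carries $T$ to $\ct(T)$.
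\end{prop}
\begin{proof}
At a geometric point, $\eta^{-1}(\Ecal')$ defines a sub-isocrystal $N'$ of $N_S=\prod_{v\in S}N_v$, defined over $k$. The sub-isocrystals form a finite union of Grassmannians over local division algebras. So they fall into finitely many $K_S$-orbits, and $N'\cap\Lambda_S$ takes finitely many values modulo any power of the uniformisers. In particular it is locally constant modulo any such power. Therefore $\Hor_m$ is the disjoint union, over representatives $N'$ of the orbits, of the stacks $[\tilde Y/\mathrm{Stab}_{K_S}(N')]$. Here $\tilde Y$ classifies $(\Ecal,\tau,\Ecal',\eta_S)$ with $\eta_S$ carrying $N'$ to $\Ecal'$.

Choose a splitting $N_S=N'\oplus N''$, and let $B$ be the isocrystal of linear maps $N''\to N'$. Choose a lattice $L=L_+\oplus L_0\oplus L_-$ in $B$, decomposed by the sign of the slopes, with $\tau L_+\subset L_+$, $\tau L_0=L_0$ and $\tau L_-\supset L_-$. Put $L'=L+\tau L$. On perfect rings $1-\tau\colon L\to L'$ is pro-\'etale locally surjective, with kernel $L_0^\tau$. Take $L$ small, and take small compact open subgroups $K'$, $K''$ of $\Aut(N')$, $\Aut(N'')$ preserving $L$. Then $(K'\times K'')\ltimes L_0^\tau$ is open in $\mathrm{Stab}_{K_S}(N')$. Let $Y$ be the quotient of $\tilde Y$ by this group.

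We compute the fibre of $\gr$ over an affine base. Let $\Mcal=\mathcal{H}om(\Ecal'',\Ecal')$, and let $B^\circ$ be its module of sections over the affine curve $C\setminus S$. Over this curve an extension of $\Ecal''$ by $\Ecal'$ splits. In terms of a splitting, $\eta_S$ is given by a point $\beta$ of $B$, and $\tau$ by $(1-\tau)\beta$, which has to lie in $B^\circ$. Changing the splitting adds an element of $B^\circ$ to $\beta$. Let $\Mcal_L$ and $\Mcal_{L'}$ be obtained by regluing $\Mcal$ along $S$ with the lattices $L$ and $L'$. If the difference of slopes is large, both have vanishing $H^1$. Then $\beta$ can be moved into $L$, uniquely up to $H^0(\Mcal_L)$, and its class modulo $L_0^\tau$ is determined by $(1-\tau)\beta$. So the fibre is the quotient stack
\begin{equation}\label{eq-fibre}
 \big[H^0(\Mcal_{L'})\big/H^0(\Mcal_L)\big]
\end{equation}
for the action by $1-\tau$. Both terms are vector bundles, so the trace map gives the required isomorphism with $d_Y=\dim L'/L$.

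Now let $v\notin S$, and add level structures at $v$ that respect $\Ecal'$. The resulting tower has an action of $P(F_v)$. By the Iwasawa decomposition a spherical function acts on $Y$ through its restriction to $P(F_v)$. The quotient of a fibre of the tower by a lattice in the unipotent radical is again of the form \eqref{eq-fibre}, with $\Mcal$ modified at $v$, as long as $H^1$ vanishes. Since $\tau$ has zero differential, \eqref{eq-fibre} is smooth with tangent space $L'/L$ before perfection. Hence enlarging the lattice is a finite \'etale map of these smooth models. The Levi subgroup acts by isomorphisms between the models, and the unipotent radical acts by translations. Thus the trace maps commute with push-forward along all the maps from which the correspondence is built, and pull-back multiplies them by the degree. It follows that $T$ induces the correspondence on $X'\times X''$ in which a modification of $(\Ecal',\Ecal'')$ is weighted by the sum of $T$ over the modifications of $\Ecal$ above it. This is $\ct(T)$.
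\end{proof}

\begin{defn}\label{def-null}
An element $T\in\TT$ is \emph{$I$-null} if for every $c$ there are functions $j=j(t)$ and $e=e(t)$, both $o(t)$, with the following property. For large $t$ we have $\|T^j\|\leq e$, and the map \eqref{eq-boxmap} for $T^j$ is zero on cohomology for all $(t,c)$-boxes. Let $\bfr(X)$ be the set of elements that are $I$-null for all $I\neq\emptyset$. Let $\afr(X)\subset\bfr(X)$ consist of those that are also $\emptyset$-null.
\end{defn}

The $I$-null elements form an ideal. Indeed, if $T_1,T_2$ are $I$-null with exponents $j_1,j_2$, then $(T_1T_1'+T_2T_2')^{j_1+j_2}$ is a sum of multiples of $T_1^{j_1}$ and $T_2^{j_2}$ by operators of norm $o(t)$. The elements of $\afr(X)$ are locally nilpotent on $H^*_c(X)$.

\begin{lem}\label{lem-ideal}
With $Y$ running through the finitely many stacks of Prop.~\ref{prop-ct} for $0<m<n$, we have
\[
 \bfr(X)\supset\bigcap_Y\ct^{-1}\big(\afr(X')\otimes\TT''+\TT'\otimes\afr(X'')\big).
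\]
\end{lem}
\begin{proof}
Let $(\nu,\lambda)$ be a $(t,c)$-box and $m\in I$. By Lem.~\ref{lem-box}, the part of $Y$ above $Z_I(\nu,\lambda)\subset\Hor_m$ is the preimage of a substack $Z^{\gr}_I(\nu,\lambda)$ of $X'\times X''$. Fix the degrees of $\Ecal'$ and $\Ecal''$, and suppose that $d=d(\Ecal')$ lies in $(\nu_m,\lambda_m]$. In these degrees the substack is $Z_{I'}(\nu',\lambda')\times Z_{I''}(\nu'',\lambda'')$, where $I'$ and $m+I''$ are the parts of $I$ below and above $m$,
\[
 \lambda'_i=\lambda_i-\tfrac{i}{m}\,d,\qquad \lambda''_i=\lambda_{m+i}-\tfrac{n-m-i}{n-m}\,d,
\]
and likewise for $\nu$. Both pairs are $(t,c)$-boxes, because $0<d\leq\lambda_m$.

Apply Def.~\ref{def-null} to the action of $\TT'\otimes\TT''$ on the stacks $Z^{\gr}_I$. The null elements again form an ideal. An operator of norm at most $e$ changes $d$ by at most $e$. So the boxes attached to $(\nu+2e,\lambda+2e)$ at the new value of $d$ are at least $(\nu'+e,\lambda'+e)$ and $(\nu''+e,\lambda''+e)$. By the K\"unneth formula the ideal therefore contains $\afr(X')$ and $\afr(X'')$.

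On $Z^{\gr}_I$, subtract the slope of $\Ecal$ from all slopes. Then quotients of $\Ecal'$ by subobjects have slope at least $\lambda_m-\lambda_{m-1}-t/8$, and subobjects of $\Ecal''$ have slope at most $\lambda_{m+1}-\lambda_m+t/8$. By \S\ref{ssect-boxes} we get $\mu_{\min}(\Ecal')-\mu_{\max}(\Ecal'')\geq3t/4-O(1)$. So for large $t$ we can apply Prop.~\ref{prop-ct} to each factor of $T^j$ in turn. Since pull-back to a finite \'etale cover is injective on $H^*_c$, the lemma follows.
\end{proof}

\subsection{Finiteness}
Let $\Pcal$ be the poset of non-empty subsets of $\{1,\dots,n-1\}$. Diagrams indexed by $\Pcal$ and their limits are taken in derived $\infty$-categories. The Mayer--Vietoris resolution for a closed cover gives
\begin{equation}\label{eq-MV}
 R\Gamma_c(X^{\leq\lambda}\setminus X^{\leq\nu})=\lim_{I\in\Pcal}R\Gamma_c(Z_I(\nu,\lambda)).
\end{equation}

\begin{lem}\label{lem-ghost}
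Consider maps between $\Pcal$-diagrams of complexes of vector spaces that are zero on the cohomology of each term. Any composite of $n-1$ such maps is null-homotopic.
\end{lem}
\begin{proof}
A diagram has a functorial filtration in which $\mathrm{Fil}^a$ consists of the terms with $|I|\geq a$. The graded pieces are diagrams without arrows, so the given maps are null on them. Hence on $\mathrm{Fil}^a$ each map lifts to $\mathrm{Fil}^{a+1}$ of its target, and $\mathrm{Fil}^n=0$.
\end{proof}

\begin{prop}\label{prop-descent}
Fix $T\in\bfr(X)$ and $c\geq1$. Write $V_\lambda=H^*_c(X^{\leq\lambda})$ and $H=H^*_c(X)$. There are $\lambda^0$ and functions $j,e=o(t)$ with the following property. If $t$ is large, $\gap(\lambda)\geq t$ and $\lambda\leq ct$, then the map $T^j\colon V_\lambda\to V_{\lambda+e}$
\begin{enumerate}
\item takes values in the image of $V_{\lambda^0}$, and
\item kills the kernel of $V_\lambda\to H[1/T]$.
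\end{enumerate}
The same holds for $X/\Xi$.
\end{prop}
\begin{proof}
Put $\nu=(1-\frac1{8c})\lambda$ and $\theta=1-\frac1{16c}$. Then $(\nu,\lambda)$ and its shifts by $o(t)$ are $(t,2c)$-boxes. By \eqref{eq-MV} and Lem.~\ref{lem-ghost} there are $j_1,e_1=o(t)$ such that
\[
 T^{j_1}\colon H^*_c(X^{\leq\lambda}\setminus X^{\leq\nu})\to H^*_c(X^{\leq\lambda+e_1}\setminus X^{\leq\nu+e_1})
\]
is zero for $t\geq t_0$. We may assume that also $\nu+e_1\leq\theta\lambda$ for $t\geq t_0$. Then $T^{j_1}V_\lambda$ lies in the image of $V_{\theta\lambda}$ in $V_{\lambda+e_1}$. Repeat this with $(\theta t,\theta\lambda)$, and so on, until the parameter drops below $t_0$. The total exponent and the total shift are sums of the form $\sum_io(\theta^it)=o(t)$. This proves (1), with $\lambda^0_m=ct_0$.

Let $\zeta\in\TT$ be the action of a central uniformiser at some place outside $S$. Then $V_{\lambda^0}$ is finitely generated over $\Ql[\zeta^{\pm1}]$, and so is the kernel of $V_{\lambda^0}\to H[1/T]$. A fixed power of $T$ therefore kills this kernel in the cohomology of a fixed truncation. After adding constants to $j$, $e$ and $\lambda^0$, we obtain (1) and (2) together.

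The group $\Xi$ permutes the degrees freely, so passing to the quotient replaces each $H^*_c(Z_I)$ by its coinvariants. Hence the proof applies to $X/\Xi$.
\end{proof}

\begin{cor}\label{cor-finite}
Let $T\in\bfr(X)$.
\begin{enumerate}
\item The $\TT[1/T]$-module $H^*_c(X)[1/T]$ is finitely generated. If it is zero, then $T\in\afr(X)$.
\item The space $H^*_c(X/\Xi)[1/T]$ is a finite-dimensional quotient of $H^*_c(X/\Xi)$.
\end{enumerate}
\end{cor}
\begin{proof}
The first module is generated by the image of $V_{\lambda^0}$. If it vanishes, Prop.~\ref{prop-descent}(2) says that $T$ is $\emptyset$-null. For $X/\Xi$, the image of every $V_\lambda$ in $H[1/T]$ has dimension at most $\dim V_{\lambda^0}$. So the image of $H$ is finite-dimensional. As $T$ is injective on this image it is bijective, and the image is all of $H[1/T]$.
\end{proof}

\section{Galois representations}

We say that a continuous representation $\rho\colon W_F\to\GL_n(\Ql)$ of the Weil group is \emph{attached} to a character $\chi$ of $\TT$ if, for almost all $v$, it is unramified at $v$ and its Frobenius eigenvalues are the Satake parameters of $\chi$ at $v$.

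\subsection{Adding legs}
In this section $I$ is a finite set and $C^\circ=(C\setminus S)_k$. Define a stack over $(C^\circ)^I$ in the same way as $X$, with a $K_S$-orbit of isomorphisms $\eta_S$, but allow $\tau$ to have zeros and poles along $I$ further legs. By \cite[Prop.~2.15, Lem.~2.17]{HK} its bounded parts are finite \'etale over locally closed substacks of the usual stacks of shtukas. Fix $i$. For a representation $W$ of $\GL_n^I$ let $\Hcal_{I,W}$ be the $i$th direct image with compact support of the Satake sheaf of $W$. It is an ind-constructible sheaf on $(C^\circ)^I$, and $\Hcal_\emptyset=H^i_c(X)$.

These sheaves are functorial in $W$. They carry fusion isomorphisms and commuting partial Frobenius isomorphisms $F_\alpha$, $\alpha\in I$, compatible with each other. Indeed, the constructions of \cite[\S\S3--4]{VLaf} use only the geometric Satake equivalence, proper base change and the partial Frobenius morphisms. The last modify the bundle only away from $S$, so they carry $\eta_S$ along.

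Let $V$ be a representation of $\GL_n$, let $y\in C^\circ(k)$ lie over $v$, and let $l\geq1$. Define an endomorphism $\mathsf S^{(l)}_{V,y}$ of $\Hcal_{I,W}$ by creating two legs $V\boxtimes V^*$ at $(y,y)$, applying the $(l\deg v)$th power of the partial Frobenius of the first, and annihilating them. These operators commute with each other and with all the structure above. Let $\mathsf A$ be the polynomial algebra on them.

\begin{lem}\label{lem-ST}
\begin{enumerate}
\item If $W=V\boxtimes W'$ and the leg $\alpha$ carrying $V$ is placed at $y$, then $F_\alpha^{\deg v}$ satisfies a monic polynomial with coefficients in $\mathsf A$.
\item If $V$ is minuscule, then $\mathsf S^{(1)}_{V,y}$ acts on $H^i_c(X)$ as the Hecke operator $T_{V,v}$ corresponding to $V$. In particular $\TT$ acts through the image of $\mathsf A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This is the formal Cayley--Hamilton argument of \cite[Prop.~7.1]{VLaf}. Put $a=\dim V$. Create $a$ pairs $V\boxtimes V^*$ at $y$, apply $F^{\deg v}$ to each new copy of $V$, permute the $a+1$ copies by some $w$, and annihilate. If the cycle of $w$ through $\alpha$ has length $l_0$, and the others have lengths $l_1,l_2,\dots$, the result is $F_\alpha^{(l_0-1)\deg v}\prod_{b>0}\mathsf S^{(l_b)}_{V,y}$. The alternating sum over $w$ vanishes because $\bigwedge^{a+1}V=0$.

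(2) Let $Y$ and $Y'$ be the fibres over $(y,y)$ of the two iterated stacks in which the modifications of types $V$ and $V^*$ are made in one order or the other. Their Satake sheaves are constant up to shift. Up to a scalar, the $(\deg v)$th power of the partial Frobenius is pull-back along an isomorphism $Y'\to Y$. The loci where the two modifications cancel are Grassmannian bundles $\mathbb{P}\subset Y$ and $\mathbb{P}'\subset Y'$ over $X$.

On $Y$, the two outer lattices at $y$ define two points of a Grassmannian of the middle one, and $\mathbb{P}$ is the preimage of the diagonal. So the class of the diagonal pulls back to a class with support in $\mathbb{P}$. Up to scalars, creation is pull-back to $\mathbb{P}$ followed by multiplication by this class, and annihilation is restriction to $\mathbb{P}'$ followed by integration over the fibres.

A fibre of $\mathbb{P}'\to X$ is a Grassmannian of $\Ecal|_y$. At a point $w$ of it, the two points just mentioned are $w$ and $\tau^{\deg v}w$. The graph of Frobenius meets the diagonal transversally in the rational points. Hence $\mathbb{P}\cap\mathbb{P}'$ is the minuscule Hecke correspondence, with all multiplicities equal to one, and $\mathsf S^{(1)}_{V,y}$ is a scalar multiple of $T_{V,v}$. The scalar comes from normalisations on the affine Grassmannian, so it does not depend on $\Nbf$. For trivial $\Nbf$ it equals $1$ by \cite[Prop.~6.2]{VLaf}.
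\end{proof}

Constructible $\Ql$-sheaves form a noetherian category, so an ind-constructible sheaf is the union of its constructible subsheaves. The next lemma is a variant of an argument in \cite{XueS}. In it $\Omega\subset C^\circ$ denotes a dense open subset defined over $\FF_q$.

\begin{lem}\label{lem-lisse}
Let $\Gcal$ be an ind-constructible sheaf on $(C^\circ)^I$ with an action of $\ZZ^I$ by partial Frobenius isomorphisms. Assume that the stabiliser of each $k$-point acts locally finitely on the stalk. Then, over a suitable $\Omega^I$, any given constructible subsheaf is contained in a lisse $\ZZ^I$-stable subsheaf.
\end{lem}
\begin{proof}
An irreducible closed subset $Z$ with finite $\ZZ^I$-orbit is a product of points and copies of $C^\circ$. Indeed, if the coordinate $\alpha$ is not constant on $Z$, then the translates of a geometric generic point under a power of the $\alpha$th Frobenius are dense in the $\alpha$th direction. In particular $Z$ is either everything or disjoint from some $\Omega^I$.

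Let $\Kcal\subset\Gcal$ be constructible, and let $Z$ be an irreducible component of the closure of its support. Choose $y\in Z(k)$ near which $\Kcal$ is a lisse sheaf on $Z$. Consider the translates of $\Kcal$ under the stabiliser of $y$, which has finite index. By assumption their stalks at $y$ all lie in that of a finite sum $\Kcal'$ of them. As each translate is lisse on its support near $y$, it is contained in $\Kcal'$ near $y$. This has two consequences.
\begin{enumerate}
\item[(a)] The orbit of $Z$ is finite. So if $\Kcal$ is generically zero, it vanishes on some $\Omega^I$.
\item[(b)] The generic stalks of all translates of $\Kcal$ span a finite-dimensional space.
\end{enumerate}

The largest open set over which the space in (b) extends to a lisse sheaf $\Lcal$ is $\ZZ^I$-stable, so it contains some $\Omega^I$. Since $\Omega^I$ is normal, all finite sums of translates of $\Kcal$ map to $\Lcal$. Choose such a sum $\Kcal_1\supset\Kcal$ with maximal image. The cokernel is $\ZZ^I$-stable and generically zero, so after shrinking $\Omega$ the map $\Kcal_1\to\Lcal$ is onto. Put $\Kcal_2=\Kcal_1+\sum_\alpha F_\alpha^{\pm1}\Kcal_1$. By (a), after shrinking $\Omega$ again, $\Kcal_2\to\Lcal$ is injective. Then $\Kcal_1=\Kcal_2\cong\Lcal$.
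\end{proof}

\begin{prop}\label{prop-galois}
If $H^i_c(X)\otimes_\TT\chi$ is non-zero and finite-dimensional, then some representation is attached to $\chi$.
\end{prop}
\begin{proof}
By Lem.~\ref{lem-ST}(2) the algebra $\mathsf A$ acts on this space. Choose a character $\chi_{\mathsf A}$ occurring in it and put $\Gcal_{I,W}=\Hcal_{I,W}\otimes_{\mathsf A}\chi_{\mathsf A}$. Then $\Gcal_\emptyset$ is non-zero and finite-dimensional. By Lem.~\ref{lem-ST}(1), Lem.~\ref{lem-lisse} applies to every $\Gcal_{I,W}$.

By Drinfeld's lemma (see \cite[Thm.~1.3]{HRS}), lisse sheaves on $\Omega^I$ with partial Frobenius isomorphisms are the same as continuous representations of the $I$th power of the Weil group of $\Omega$. So the stalk of $\Gcal_{I,W}$ at a geometric generic point of the diagonal is a union of finite-dimensional continuous representations of $W_F^I$. These stalks are functorial in $W$ and compatible with fusion.

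Such a system defines commuting excursion operators on $\Gcal_\emptyset$, whose relations are formal consequences of these two properties \cite[Lem.~10.1, Prop.~10.8]{VLaf}. Fix a common eigenvector. For $\gamma\in W_F$ let $\vartheta_V(\gamma)$ be the eigenvalue of the operator that creates $V\boxtimes V^*$, applies $(\gamma,1)$ and annihilates. The relations say that $\vartheta_V$, for the standard representation $V$, is a pseudo-character of dimension $n$, and that the functions $\vartheta_{\wedge^aV}$ are given in terms of it by Newton's formulas.

For these finitely many representations, the image of the creation operator lies in a lisse stable subsheaf over some $\Omega^2$. Thus the functions are continuous and unramified on $\Omega$. For $v\in\Omega$, Lem.~\ref{lem-ST}(2) shows that the value of $\vartheta_{\wedge^aV}$ at the Frobenius of $v$ is $\chi(T_{\wedge^aV,v})$. By \cite[Thm.~1]{Tay}, $\vartheta_V$ is the trace of a continuous $n$-dimensional representation, which is attached to $\chi$.
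\end{proof}

\begin{thm}\label{th-galois}
Let $\chi$ be a character of $\TT$.
\begin{enumerate}
\item If $\chi$ vanishes on $\afr(X)$, then a representation is attached to it. This applies to every $\chi$ in the support of $H^*_c(X)$.
\item If $\chi$ vanishes on $\bfr(X)$, then a reducible representation is attached to it.
\item If $\chi$ comes from a cuspidal automorphic representation of $\GL_n(\Ab)$, then $\chi(T)=1$ for some $T\in\bfr(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on $n$, noting that $\bfr(X)=\TT$ for $n=1$. Suppose that $\chi$ vanishes on $\bfr(X)$. By Lem.~\ref{lem-ideal} and the integrality of $\ct$, there is a $Y$ such that $\chi=(\chi'\otimes\chi'')\circ\ct$, where $\chi'$ vanishes on $\afr(X')$ and $\chi''$ on $\afr(X'')$. So (2) follows from (1) in smaller rank.

For (1) we may now assume that $\chi(T)\neq0$ for some $T\in\bfr(X)$. If $T_1\in\TT$ annihilates $H^*_c(X)[1/T]$, then $TT_1\in\afr(X)$ by Cor.~\ref{cor-finite}(1), and so $\chi(T_1)=0$. As this module is finitely generated, $H^*_c(X)\otimes_\TT\chi$ is non-zero and finite-dimensional. Now apply Prop.~\ref{prop-galois}.

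An irreducible representation is attached to every cuspidal automorphic representation \cite{LLaf}. So (3) follows from (2) and Chebotarev's theorem.
\end{proof}

\section{A Lefschetz trace formula}

\subsection{Background on cohomological correspondences}\label{ssect-corr}
Let $\overline W$ be a proper scheme over $k$, defined over $\FF_{q^r}$. For a locally closed subset $Z$ we write $\one_Z$ for the constant sheaf on $Z$ extended by zero. For a closed subset $\Sigma\subset\overline W\times\overline W$ put
\[
 \Corr_\Sigma(\Fcal,\Gcal)=R\Hom_\Sigma(p_1^*\Fcal,p_2^!\Gcal)=R\Gamma_\Sigma(\mathbb{D}\Fcal\boxtimes\Gcal).
\]
Classes of degree zero are cohomological correspondences supported on $\Sigma$, and they can be composed \cite[Exp.~III]{SGA5}. If $\Fcal$ is extended by zero from an open set $U$, this complex depends only on $\Sigma\cap(U\times\overline W)$. If $\Sigma$ contains the product of the closures of the supports of $\Fcal$ and $\Gcal$, then
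\begin{equation}\label{eq-full}
 \Corr_\Sigma(\Fcal,\Gcal)=R\Hom(R\Gamma(\Fcal),R\Gamma(\Gcal)).
\end{equation}

We use the following form of the theorem of Fujiwara and Varshavsky. Let $U$ and $\Sigma$ be defined over $\FF_{q^r}$, and let $u\in H^0\Corr_\Sigma(\one_U,\one_U)$. Suppose that an open subset $\Sigma^\circ\subset\Sigma$ contains all points of $\Sigma$ of the form $(a,\Fr^sa)$. Suppose also that $\Sigma^\circ\cap(U\times\overline W)$ lies in $U\times U$ and is quasi-finite over the second factor. Then for large $s$ the trace of $u\circ\Fr^{s*}$ on $R\Gamma_c(U)$ is the sum of the naive local terms at the finitely many points $(a,\Fr^sa)\in\Sigma$ with $a\in U$. Indeed, on $\Sigma^\circ$ the twisted correspondence is contracting near $\overline W\setminus U$ and near each of these points, so this follows from \cite[Cor.~1.2.6, Thm.~2.1.3, \S2.2]{Var07}.

\subsection{The formula}
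Fix a Haar measure on $\JJ$. The stabiliser $\Gamma_y\subset\JJ$ of a point $y\in\Ig(k)/\Xi$ is discrete, so each orbit acquires a measure. Put
\[
 N_\lambda(\varphi)=\int_{\Ig^{\leq\lambda}(k)/\Xi}\ \sum_{\gamma\in\Gamma_y}\varphi(\gamma)\,dy .
\]
At small level this is the number of fixed points of the Hecke correspondence of $\varphi$ in the truncation, counted with their weights.

\begin{thm}\label{th-lefschetz}
Let $T\in\bfr(X)$, and put $\lambda_m=t\,m(n-m)$. There is a function $j=j(t)=o(t)$, with $j\geq1$, such that the following holds for large $t$. Let $f$ be a bi-$K_S$-invariant compactly supported function on $\prod_{v\in S}J_v$ with $\|f\|\leq t/20$, and put $\varphi=f\otimes T^j$. Then for all large $s$
\[
 \sum_i(-1)^i\tr\big(\varphi^{(s)}\mid H^i_c(X/\Xi)[1/T]\big)=N_\lambda(\varphi^{(s)}).
\]
\end{thm}
\begin{proof}
All stacks in this proof are taken modulo $\Xi$.

\emph{Step 1: choice of the operators.} By Cor.~\ref{cor-finite}(2), the map $H^*_c(X^{\leq\lambda})\to H^*_c(X)[1/T]$ is onto for large $t$. By Prop.~\ref{prop-descent} there are $j_0=o(t)$ and $e_0\leq t/20+o(t)$ such that
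\[
 u_0=f\otimes T^{j_0}\colon H^*_c(X^{\leq\lambda})\to H^*_c(X^{\leq\lambda+e_0})
\]
is defined and kills its kernel. By Def.~\ref{def-null} and Lem.~\ref{lem-ghost} there are $j_1,e_1=o(t)$ such that $u_1=T^{j_1}$ has norm at most $e_1$ and induces a null-homotopic map of $\Pcal$-diagrams
\begin{equation}\label{eq-null}
 R\Gamma_c\big(Z_I(\lambda-e_1,\lambda+e_0)\big)\to R\Gamma_c\big(Z_I(\lambda,\lambda+e_0+e_1)\big).
\end{equation}
Here we use that $e_0+e_1\leq t/8$ for large $t$, so that all the pairs involved are $(t,n^2)$-boxes. Put $j=j_0+j_1$.

Pass to a normal open subgroup of $K$ so small that the truncations
\[
 U=X^{\leq\lambda}\ \subset\ U'=X^{\leq\lambda+e_0}\ \subset\ W=X^{\leq\lambda+e_0+e_1}
\]
become quasi-projective schemes. Our operators factor through the projection onto $K$-invariants. So \eqref{eq-null} is still null, and $u_0$ kills the kernel of the surjection from $H^*_c(U)$ to the localised cohomology at level $K$.

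Let $A'_I\subset U'$ and $B_I\subset W$ be the closed subsets in the source and the target of \eqref{eq-null}. We write $A'_m,B_m$ for $I=\{m\}$, and put
\[
 A_m=\{y\in W:\lambda_m-e_0-e_1<h_m(y)\leq\lambda_m\}.
\]
By Lem.~\ref{lem-box} the set $A_m$ is \emph{closed} in $W$, and it is disjoint from $B_m$. Both sets are stable under $\Fr=z$. Choose a compactification $\overline W$ over $\FF_{q^r}$ in which $\overline{A_m}\cap\overline{B_m}=\emptyset$ for every $m$. This is achieved by blowing up these intersections, which lie outside $W$.

\emph{Step 2: the corrected correspondence.} The operator $u_1$ is a cohomological correspondence from $\one_{U'}$ to $\one_W$. Its support $\Delta_1\subset U'\times W$ is finite over $U'$, hence closed in $U'\times\overline W$. Put
\[
 \Sigma_1=\overline{\Delta_1}\cup\bigcup_m\overline{A'_m}\times\overline{B_m}.
\]
We claim that the image of $u_1$ in $H^0\Corr_{\Sigma_1}(\one_{U'},\one_{W\setminus U})$ is zero. Since $\one_{W\setminus U}=\lim_I\one_{B_I}$, this image is the composite of $\one_{U'}\to\lim_I\one_{A'_I}$ with the limit of the correspondence of diagrams $(\one_{A'_I})\to(\one_{B_I})$ given by $u_1$. Correspondences between these diagrams are computed by a finite limit of the complexes $\Corr_{\Sigma_1}(\one_{A'_I},\one_{B_{I'}})$ with $I\subset I'$. As $I$ and $I'$ have an element $m$ in common, \eqref{eq-full} applies to each of them. So such a correspondence is the same as a map between the diagrams of cohomology complexes. That map is \eqref{eq-null}, which proves the claim.

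Hence $u_1$ lifts to some $\tilde u_1\in H^0\Corr_{\Sigma_1}(\one_{U'},\one_U)$. Put $\tilde u=\tilde u_1\circ u_0$. This is a correspondence from $\one_U$ to itself, whose composite with $\one_U\to\one_W$ is the Hecke correspondence $u_1u_0$. Let $\Delta\subset U\times W$ be the composite of the supports of $u_0$ and $u_1$. A point of $U$ which $u_0$ carries into $A'_m$ lies in $A_m$. Therefore $\tilde u$ is supported on
\[
 \Sigma=\overline\Delta\cup\bigcup_m\overline{A_m}\times\overline{B_m}.
\]

\emph{Step 3: the two sides.} On $H^*_c(U)$, the operator $\tilde u$ kills the kernel of the surjection onto the localised cohomology, because $u_0$ does. It induces $\varphi$ on the quotient. So the trace of $\tilde u\circ\Fr^{s*}$ is the left hand side of the formula.

Let $\Sigma^\circ$ be the complement in $\Sigma$ of the products $\overline{A_m}\times\overline{B_m}$. It contains every point $(a,\Fr^sa)$ of $\Sigma$, as $\overline{A_m}$ and $\overline{B_m}$ are disjoint and stable under $\Fr$. Let $(a,b)\in\Sigma^\circ$ with $a\in U$. Then $(a,b)\in\Delta$. If $b$ were in some $B_m$, then $a$ would be in $A_m$; so $b\in U$. Thus \S\ref{ssect-corr} applies. On $\Sigma^\circ\cap(U\times U)$ the correspondence $\tilde u$ agrees with the Hecke correspondence of $\varphi$, so the naive local terms add up to $N_\lambda(\varphi^{(s)})$.
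\end{proof}

\section{Comparison of trace formulas}

\subsection{Transfer of functions}
Let $x$ be a place, and let $Q$ be a separable monic polynomial of degree $n$ over $F_x$. In each of the groups $J_x$, $M_x$ and $\GL_n(F_x)$, the centraliser of an element with characteristic polynomial $Q$ is the unit group of the \'etale algebra defined by $Q$. We use the same Haar measure on it throughout. We write $O_Q$ for the sum of the orbital integrals over all conjugacy classes with characteristic polynomial $Q$.

For $f\in C^\infty_c(J_x)$ there is $f^*\in C^\infty_c(M_x)$ whose regular semisimple orbital integrals equal those of $f$ at matching classes and vanish at the others \cite[Thm.~3.2]{Bad03}. The characters of both groups are locally integrable \cite{Lem,Bad03}. These results hold in every characteristic. By the Weyl integration formula we get
\begin{equation}\label{eq-LJ}
 \tr(f^*\mid\varrho)=e(J_x)\tr(f\mid\LJ(\varrho))
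\end{equation}
for every $\varrho$ of finite length. The next lemma is a version of \cite[Lem.~V.5.2]{HT}, with the additional point that the level does not depend on $s$.

\begin{lem}\label{lem-transfer}
There are a compact open subgroup $K_x^0\subset\GL_n(O_x)$ and, for all large $s$, bi-$K^0_x$-invariant functions $\tilde f_s\in C^\infty_c(\GL_n(F_x))$ such that
\begin{enumerate}
\item every element of $\supp\tilde f_s$ is conjugate to an element of $\supp(f^*)z_x^s$;
\item $O_Q(\tilde f_s)=O_Q(f^{(s)})$ for all separable $Q$;
\item $\tr(\tilde f_s\mid\pi)=\tr(f^{(s)}\mid\Red_x(\pi))$ for all irreducible $\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
We drop the index $x$. Put $K_l=1+\varpi^lM_n(O)$ and $K_{l,M}=K_l\cap M$. Choose $i\geq1$ such that $f^*$ is bi-$K_{i,M}$-invariant, take $K^0=K_i$, and give $K_i$ and $K_{i,M}$ volume one. Let $\mathfrak n$ and $\bar{\mathfrak n}$ be the nilradicals for $P$ and its opposite. Call $m\in M$ \emph{contracting} if $\Ad(m)\mathfrak n(O)\subset\varpi\mathfrak n(O)$ and $\Ad(m^{-1})\bar{\mathfrak n}(O)\subset\varpi\bar{\mathfrak n}(O)$. The valuations of the eigenvalues of such an element are strictly ordered by blocks. Hence any element conjugating one contracting element into another lies in $M$.

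For large $s$ the support of $f^{*(s)}$ consists of contracting elements. Define $\tilde f_s$ by writing $f^{*(s)}$ as a combination of characteristic functions of double cosets $K_{i,M}mK_{i,M}$ and replacing these by $K_imK_i$.

Every element of $K_imK_i$ is $K_i$-conjugate to an element of $K_{i,M}m$. Indeed, let $l\geq i$ and let $m'$ be contracting. An element of $K_lm'K_l$ is $K_l$-conjugate to $uh\bar um'$, where $uh\bar u$ is the Iwahori factorisation of an element of $K_l$. Its conjugate $h\bar um'u$ lies in $K_{l+1}hm'K_{l+1}$. Iterating this gives the claim, and (1) follows.

For contracting $\gamma$, the cosets $yK_i$ with $y^{-1}\gamma y\in K_imK_i$ therefore correspond bijectively to the cosets $yK_{i,M}\subset M$ with $y^{-1}\gamma y\in K_{i,M}mK_{i,M}$. So $O_Q(\tilde f_s)=O_Q(f^{*(s)})=O_Q(f^{(s)})$.

By Jacquet's lemma, $\pi^{K_i}\to\Jac_P(\pi)^{K_{i,M}}$ is onto and intertwines the averages over $K_imK_i$ and $K_{i,M}mK_{i,M}$, and the first average is nilpotent on the kernel (\emph{cf.}~\cite{Cas}). Also $\vol(K_imK_i)=\delta_P(m)^{-1}\vol(K_{i,M}mK_{i,M})$. Thus $\tr(\tilde f_s\mid\pi)=\tr(f^{*(s)}\mid\Jac_P(\pi)\otimes\delta_P^{-1})$, and (3) follows from \eqref{eq-LJ}.
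\end{proof}

\subsection{Proof of the main results}\label{ssect-proof}
We treat two cases together.
\begin{enumerate}
\item[(A)] For Thm.~\ref{th-main}, let $G=\GL_n$ and $\xbf=S$, and let $\chi$ be the character of $\TT$ defined by the given cuspidal representation.
\item[(B)] For Thm.~\ref{th-div}, let $G=D^\times$, let $S\supset\xbf$ be large, and let $\chi$ be any character of $\TT$. For $v\notin\xbf$ we have $J_v=G(F_v)$, and we let $\Red_v$ be the identity.
\end{enumerate}
Let $\mathcal A$ be the space of cusp forms on $G(F)\backslash G(\Ab)/\Xi$. Let $f=\bigotimes_{v\in S}f_v$ be bi-$K_S$-invariant. We will show that the localisation $H^*_c(X/\Xi)_\chi$ is finite-dimensional and that
\begin{equation}\label{eq-goal}
 \sum_i(-1)^i\tr\big(f\mid H^i_c(X/\Xi)_\chi\big)=\sum_\pi\prod_{v\in S}\tr(f_v\mid\Red_v(\pi_v)),
\end{equation}
where $\pi$ runs through the irreducible summands of $\mathcal A$ that are unramified outside $S$ with character $\chi$. In case (A) there is one such summand by strong multiplicity one, and \eqref{eq-goal} gives Thm.~\ref{th-main} by linear independence of characters. In case (B) we obtain Thm.~\ref{th-div} by summing over $\chi$.

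In case (B) the rank of a subobject is divisible by the index of $D_v$ for all $v\notin\xbf$, hence by $n$. So $X/\Xi$ is quasi-compact and $\bfr(X)=\TT$. In case (A) the finite-dimensionality follows from Thm.~\ref{th-galois}(3) and Cor.~\ref{cor-finite}(2).

\medskip
\emph{Step 1: the operator $T$.} Choose a place $u\notin S$ and let $\mathcal I\subset\GL_n(F_u)$ be the standard Iwahori subgroup, with volume one. We apply the previous sections with $S\cup\{u\}$ in place of $S$. Let $X_1$ be the stack with level $K_S\mathcal I$ there, and let $\chi_1$ be the restriction of $\chi$ to the Hecke algebra away from $S\cup\{u\}$. Let $K^0\subset G(\Ab)$ have the components $K^0_x$ of Lem.~\ref{lem-transfer} at $\xbf$, and agree with the level of $X_1$ elsewhere.

In case (A), the stack $X^0=[G(F)\backslash G(\Ab)/K^0]$ is the one attached to the trivial family $\Nbf$. By Thm.~\ref{th-galois}(3) there is $T\in\bfr(X_1)\cap\bfr(X^0)$ with $\chi_1(T)=1$. In case (B) take $T=1$. After multiplying $T$ by a further operator, we may assume that
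\[
 H^*_c(X_1/\Xi)[1/T]=H^*_c(X_1/\Xi)_{\chi_1},
\]
and that $T$ acts on the finite-dimensional space $\mathcal A^{K^0}$ as the projector onto the $\chi_1$-eigenspace.

We claim that $T$ maps $C_c(G(F)\backslash G(\Ab)/K^0\Xi)$ into $\mathcal A$. Only case (A) needs proof. The operator $T$ commutes with its adjoint for the $L^2$ product, so $\ker T^j=\ker T$ for all $j\geq1$. By Cor.~\ref{cor-finite}(2) the image of $T$ is finite-dimensional, and it is stable under the spherical Hecke operators. A constant term of a function in it is therefore finite under the centre of the Levi subgroup at an unramified place. It also vanishes far out in one direction along that centre, since the function has compact support. So it is zero.

\medskip
\emph{Step 2: the test functions.} Fix integers $a^0_1>\dots>a^0_n$ with sum zero such that no non-empty proper subset has sum zero. For $a'$ in a fixed finite subset of $\ZZ^n$, to be chosen in Step~5, put
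\[
 a=\lfloor\epsilon t\rfloor a^0+a',\qquad h_a=\text{the characteristic function of }\mathcal I\varpi_u^a\mathcal I.
\]
Here $\epsilon>0$ is so small that $\|f\otimes h_a\|\leq t/20$ for large $t$. With $j=j(t)$ as in Thm.~\ref{th-lefschetz}, put $\varphi=f\otimes h_a\otimes T^j$. Let $\tilde\varphi_s\in C^\infty_c(G(\Ab))$ be obtained from $\varphi^{(s)}$ by replacing $f_x^{(s)}$ with $\tilde f_{x,s}$ for all $x\in\xbf$. We first take $t$ large, and then $s$ large.

\medskip
\emph{Step 3: only regular elliptic elements contribute.} Let $y\in\Ig(k)$, and let $\gamma$ be an automorphism of its generic fibre $(\mathcal V,\tau)$. The elements of $\Gamma_y$ are the products $\eta^{-1}\gamma\eta\,\xi$ with $\gamma$ of this kind and $\xi\in\Xi$. Suppose that $g=\eta^{-1}\gamma\eta\,\xi z^{-s}$ lies in $\supp\varphi$. The characteristic polynomial $Q$ of $\gamma$ has coefficients in $F$. Since $(\mathcal I\varpi_u^a\mathcal I)^l=\mathcal I\varpi_u^{la}\mathcal I$ for all $l\geq1$, the eigenvalues of $g_u$ have the distinct valuations $a_1,\dots,a_n$. So $Q$ is separable.

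Suppose that $\gamma$ preserves a subobject $A$ of rank $m$ with $0<m<n$, and consider
\[
 \partial(g)=\deg\det(g\mid A)-\tfrac mn\deg\det g .
\]
It vanishes on $\gamma$ by the product formula, and also on $\xi$ and $z$. So $\partial(g)=0$. But the contribution of $u$ is at least $\epsilon t/2$ in absolute value, by the choice of $a^0$, and the other places contribute $o(t)$. This contradiction shows that $\gamma$ preserves no such $A$. In particular $Q$ is irreducible.

Moreover $y$ lies in $\Ig^{\leq\lambda}$. Otherwise let $A$ be a subobject on which $d_\lambda$ is maximal, so that $0<\rk A<n$. Then $\gamma A\neq A$ is a subobject of the same rank, and $|d(\gamma A)-d(A)|\leq\|g\|<t$. This contradicts \eqref{eq-super}. So the truncation can be omitted in $N_\lambda(\varphi^{(s)})$.

Now let $\gamma\in G(F)$, and suppose that $\gamma\xi$ is conjugate to an element of $\supp\tilde\varphi_s$. As before $Q$ is separable. In case (B) it is then irreducible. In case (A), suppose that $\gamma$ preserves a proper non-zero subspace. By Lem.~\ref{lem-transfer}(1), at $x\in\xbf$ we may conjugate $\gamma\xi$ to a contracting element $m_xz_x^s$ with $m_x\in\supp f_x^*$. The subspace is then compatible with the blocks, so it is preserved by $m_x$ and $z_x$. We obtain $0=s\,\partial(z)+\partial'$, where $\partial(z)$ is an integer and, as before, $0<|\partial'|<t$. This is impossible for $s>t$. So $Q$ is irreducible in both cases.

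\medskip
\emph{Step 4: the geometric sides agree.} Let $Q$ be irreducible and separable, and let $E/F$ be the extension it defines. A triple $(\mathcal V,\tau,\gamma)$ with characteristic polynomial $Q$ is a free $E\otimes_{\FF_q}k$-module of rank one with a $\sigma$-linear bijection. Its automorphism group is $E^\times$. Such modules are classified by their local degrees at the places of $E$, which form an arbitrary divisor with coefficients adding up to zero. This follows from Lang's theorem for the Jacobian, and is the case of an induced torus in \cite{HK21}.

In the same way, the conjugacy classes in $\JJ$ with characteristic polynomial $Q$ correspond to the families of local degrees for which the underlying $F_v$-isocrystal is $N_v$ for all $v$. The sum of such a family is $\sum_v\deg N_v=0$. So each class comes from exactly one triple. Unfolding the integral gives
\begin{equation}\label{eq-geom}
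 N_\lambda(\varphi^{(s)})=\sum_{\xi\in\Xi}\sum_Q\vol(E^\times\Xi\backslash\Ab_E^\times)\;O_Q\big(\varphi^{(s)}(\xi\,\cdot)\big),
\end{equation}
a finite sum over irreducible separable $Q$.

By Step~1, $\tilde\varphi_s$ acts with finite rank on $C_c(G(F)\backslash G(\Ab)/K^0\Xi)$, and its trace is $\tr(\tilde\varphi_s\mid\mathcal A)$. This trace is also the integral of the kernel over the diagonal. By Step~3 it is given by the right hand side of \eqref{eq-geom} with $\tilde\varphi_s$ in place of $\varphi^{(s)}$. In case (B) we use here that $E$ embeds in $D$ if it does so at every place. By Lem.~\ref{lem-transfer}(2) the two sums agree.

\medskip
\emph{Step 5: conclusion.} The operator $T$ is unipotent on $H^*_c(X_1/\Xi)_{\chi_1}$ and commutes with the other factors of $\varphi^{(s)}$. So Thm.~\ref{th-lefschetz}, Step~4 and Lem.~\ref{lem-transfer}(3) give
\begin{equation}\label{eq-aux}
 \sum_i(-1)^i\tr\big(f^{(s)}\otimes h\mid H^i_c(X_1/\Xi)_{\chi_1}\big)
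 =\sum_\pi\tr(h\mid\pi_u)\prod_{v\in S}\tr(f_v^{(s)}\mid\Red_v(\pi_v))
\end{equation}
for $h=h_a$ and all large $s$. Here $\pi$ runs through the irreducible summands of $\mathcal A$ with character $\chi_1$.

Each term is a finite linear combination of functions $s\mapsto\alpha^s$ with $\alpha\neq0$. The terms with $\pi^{K^0}=0$ vanish for large $s$, hence for all $s$, and only finitely many terms remain. Therefore \eqref{eq-aux} holds for $s=0$.

For $s=0$, the difference of the two sides of \eqref{eq-aux} is a finite linear combination of characters of simple modules over the Iwahori--Hecke algebra, and it does not depend on $t$. The map $a\mapsto h_a$ extends from dominant $a$ to a homomorphism from $\ZZ^n$ to the units of this algebra. On this lattice the difference is a combination of a fixed finite set of characters of $\ZZ^n$. We let $a'$ run through a finite set on which these characters are linearly independent. Then the difference vanishes on the whole lattice.

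Up to a twist, the restriction of a simple module to the lattice is the Jacquet module of the corresponding representation with respect to a Borel subgroup. For $\GL_n$, the semisimplifications of these Jacquet modules are linearly independent \cite[\S6]{Zel}. So \eqref{eq-aux} holds for $s=0$ and every bi-$\mathcal I$-invariant $h$. Taking for $h$ a spherical function that projects onto the $\chi$-part gives \eqref{eq-goal}. This completes the proof of Thms.~\ref{th-main} and~\ref{th-div}.\qed

\begin{rmk}\label{rmk-conj}
In small characteristic, inseparable elements do contribute for general test functions. For this reason \cite[Conj.~10.8]{HK}, whose geometric side has only semisimple terms, fails as stated.

To see this, let $n=2p$ and let $D$ have invariants $\pm1/n$ at two places $w,w'$ and be split elsewhere. Take the group $\mathrm{SL}_1(D)$ and $\bbf=1$. The local groups at $w$ and $w'$ are compact, so the Euler--Poincar\'e function and the supercuspidal matrix coefficient in the conjecture may be taken to be positive constants. Let $E_0/F$ be a separable quadratic extension inert at $w$ and $w'$. Then $E=E_0^{1/p}$ embeds in $D$. Let $x\in E$ have a simple zero at a place split over $F^{1/p}$ and be a unit at the conjugate place. Then $\gamma=x/\bar x$ has norm one and does not lie in $E^p=E_0$, so it is not semisimple.

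Away from $w$ and $w'$ take the characteristic function of a small neighbourhood of $\gamma$. As $F$ is discrete in $\Ab$, every rational element conjugate into the support has the same characteristic polynomial as $\gamma$. The trace is then positive, while all semisimple terms vanish.
\end{rmk}

\begin{thebibliography}{Bad07}

\bibitem[Bad03]{Bad03} A.~I.~Badulescu, \emph{Un r\'esultat de transfert et un r\'esultat d'int\'egrabilit\'e locale des caract\`eres en caract\'eristique non nulle}, J. reine angew. Math. \textbf{565} (2003).

\bibitem[Bad07]{Bad07} A.~I.~Badulescu, \emph{Jacquet--Langlands et unitarisabilit\'e}, J. Inst. Math. Jussieu \textbf{6} (2007).

\bibitem[Cas77]{Cas} W.~Casselman, \emph{Characters and Jacquet modules}, Math. Ann. \textbf{230} (1977).

\bibitem[Fli90]{Fli} Y.~Z.~Flicker, \emph{Regular trace formula and base change for $\GL(n)$}, Ann. Inst. Fourier \textbf{40} (1990).

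\bibitem[HK21]{HK21} P.~Hamacher and W.~Kim, \emph{On $G$-isoshtukas over function fields}, Selecta Math. \textbf{27} (2021).

\bibitem[HK22]{HK} P.~Hamacher and W.~Kim, \emph{Point counting on Igusa varieties for function fields}, arXiv:2208.01069.

\bibitem[HT01]{HT} M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies 151, Princeton, 2001.

\bibitem[HRS20]{HRS} T.~Hemo, T.~Richarz and J.~Scholbach, \emph{A categorical K\"unneth formula for constructible Weil sheaves}, arXiv:2012.02853.

\bibitem[Laf02]{LLaf} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002).

\bibitem[Laf18]{VLaf} V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[Lem96]{Lem} B.~Lemaire, \emph{Int\'egrabilit\'e locale des caract\`eres-distributions de $\GL_N(F)$ o\`u $F$ est un corps local non-archim\'edien de caract\'eristique quelconque}, Compositio Math. \textbf{100} (1996).

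\bibitem[LH26]{LH} S.~D.~Li-Huerta, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $z$-adique globale}, arXiv:2602.04978.

\bibitem[SGA5]{SGA5} A.~Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$}, Lecture Notes in Math. 589, Springer, 1977.

\bibitem[Shi12]{Shin} S.~W.~Shin, \emph{On the cohomology of Rapoport--Zink spaces of EL-type}, Amer. J. Math. \textbf{134} (2012).

\bibitem[Tay91]{Tay} R.~Taylor, \emph{Galois representations associated to Siegel modular forms of low weight}, Duke Math. J. \textbf{63} (1991).

\bibitem[Var04]{Var04} Y.~Varshavsky, \emph{Moduli spaces of principal $F$-bundles}, Selecta Math. \textbf{10} (2004).

\bibitem[Var07]{Var07} Y.~Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal. \textbf{17} (2007).

\bibitem[Xue18]{XueF} C.~Xue, \emph{Finiteness of cohomology groups of stacks of shtukas as modules over Hecke algebras, and applications}, arXiv:1811.09513.

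\bibitem[Xue20a]{XueC} C.~Xue, \emph{Cuspidal cohomology of stacks of shtukas}, Compos. Math. \textbf{156} (2020).

\bibitem[Xue20b]{XueS} C.~Xue, \emph{Smoothness of cohomology sheaves of stacks of shtukas}, arXiv:2012.12833.

\bibitem[YZ17]{YZ} Z.~Yun and W.~Zhang, \emph{Shtukas and the Taylor expansion of $L$-functions}, Ann. of Math. \textbf{186} (2017).

\bibitem[Zel80]{Zel} A.~V.~Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980).

\end{thebibliography}

\end{document}
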